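\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\def\Rset{\mathbb R}
\def\PE{\mathbb E}
\def\PP{\mathbb P}
\def\bP{\mathbf P}
\def\bE{\mathbf E}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\Hc{\mathcal H}
\def\K{\mathcal K}
\def\N{\mathcal N}
\def\W{\mathcal W_2}
\def\Law{\mathcal L}
\def\KL{\mathrm{KL}}
\def\Id{\mathrm{Id}}
\def\un{\mathbf 1}
\def\hH{\widehat H}

\begin{document}

\title{Diffusion Approximation over an Infinite Horizon\\ for Stochastic Approximation\\ with controlled Markov chain dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper shows that a stochastic approximation (SA) sequence $\theta_{n+1}=\theta_n+\gamma_{n+1}H(\theta_n,X_{n+1})$, driven by a controlled Markov chain with non-degenerate noise, follows a diffusion for all time, whatever the dynamics of its mean field. For $\gamma_n=\gamma_\star n^{-a}$ and $1/2<a\le1$, we construct a process whose law on the whole half-line is absolutely continuous with respect to that of the diffusion. This process is almost surely within $o(\sqrt{\gamma_n})$ of the iterates, and the two averaged sequences agree up to $o(n^{-1/2})$ in probability. We assume no convexity, no hyperbolicity and no convergence. For a constant step $\gamma$, the approximation lasts $\gamma^{-2}$ iterations, up to a logarithmic factor. The exponents in both ranges are optimal.

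Almost sure properties and conditional limit theorems therefore pass from the diffusion to the algorithm, for any number and any type of targets. We deduce that the limit of the algorithm on an attracting manifold of roots has a density. We also deduce that the algorithm avoids every compact null set near which the flow does not contract volume, including saddle points with vanishing Hessian.
\end{abstract}

\tableofcontents

\section{Introduction}

A Stochastic Approximation (SA) algorithm looks for the roots of a vector field $h$ on $\Rset^d$ which can only be evaluated with noise. Its iterates satisfy
\begin{equation}\label{eq:SA}
\theta_{n+1}=\theta_n+\gamma_{n+1}\bigl(h(\theta_n)+e_{n+1}+r_{n+1}\bigr),
\end{equation}
where $\gamma_n$ is a deterministic step-size, $e_n$ is a martingale increment and $r_n$ is a remainder. In our main example the noisy evaluation is $H(\theta_n,X_{n+1})$, and $X_{n+1}$ is drawn from a Markov kernel $Q_{\theta_n}(X_n,\cdot)$ controlled by the current iterate.

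Two descriptions of \eqref{eq:SA} are classical \cite{BMP,KY}. On the time scale $t_n=\gamma_1+\dots+\gamma_n$, the iterates follow the flow of $h$ over bounded windows \cite{Benaim}. If they converge to a root $\theta_\star$ at which $\nabla h$ is Hurwitz, their fluctuations are Gaussian and of size $\sqrt{\gamma_n}$. Fort \cite{Fort} proved this Central Limit Theorem (CLT), and its counterpart for the averaged sequence, for controlled Markov chains and multiple targets, that is, conditionally on $\{\lim_n\theta_n=\theta_\star\}$.

Both descriptions are instances of a widely used heuristic, according to which the algorithm behaves like the diffusion
\begin{equation}\label{eq:SDE}
dZ_t=h(Z_t)\,dt+\sqrt{\gamma(t)}\;U(Z_t)^{1/2}\,dB_t,\qquad \gamma(t)=\gamma_{n+1}\ \text{ for }t\in[t_n,t_{n+1}).
\end{equation}
Here $U(\theta)$ is the asymptotic covariance of the noise when the parameter is frozen at $\theta$. One would like to use \eqref{eq:SDE} to learn which target is selected, which sets are avoided, and what happens when the limit is not a stable point. These questions concern an infinite time interval. But two nearby trajectories of a general flow separate exponentially fast, so the usual error bounds become void after a time of order $\log(1/\gamma)$.

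Our first aim is to justify \eqref{eq:SDE} on the whole half-line, with no assumption on the dynamics of $h$. For $\gamma_n=\gamma_\star n^{-a}$ with $1/2<a\le 1$, and any $\epsilon>0$, we construct a process $Z$ such that
\[
|\theta_n-Z_{t_n}|=O\bigl(n^{-a+1/4+\epsilon}\bigr)\quad\text{almost surely,}
\]
and such that the law of the entire path of $Z$ has finite relative entropy with respect to the law of \eqref{eq:SDE}. For small $\epsilon$ the error is negligible at the scale $\sqrt{\gamma_n}$ of the CLT. For general step-sizes and a slightly coarser accuracy, the entropy accumulated in $N$ iterations is at most $C\sum_{n\le N}\gamma_n^2\log^2(2/\gamma_n)$. The approximation can fail completely when $\sum_n\gamma_n^2=\infty$. Up to the logarithm, the Robbins--Monro condition $\sum_n\gamma_n^2<\infty$ is thus the exact range in which \eqref{eq:SDE} describes the long run of the algorithm.

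Our second aim is to apply this to multiple targets. By absolute continuity, null events and conditional limit theorems pass from the diffusion to the algorithm. Tools which are unavailable for a discrete Markovian noise, such as densities and Kolmogorov equations, can then be used. We obtain in this way two results on degenerate targets, both of which appear to be new.

Section~\ref{sec:main} gives the assumptions, compares our setting with earlier work, and states the approximation theorem. Section~\ref{sec:targets} contains the consequences for multiple targets. Section~\ref{sec:appli} checks the assumptions for possibly truncated algorithms with controlled Markov chain dynamics, and shows that the range of step-sizes is sharp. The remaining proofs are in Section~\ref{sec:proofs}.

\section{A Diffusion Approximation for Stochastic Approximation}\label{sec:main}

\subsection{Assumptions}

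Let $\{\theta_n,n\ge0\}$ satisfy \eqref{eq:SA} on a filtered space $(\Omega,\mathcal A,\PP,\{\F_n,n\ge0\})$. All sequences below are adapted. We write $|\cdot|$ for the Euclidean norm and the operator norm, and $\|\cdot\|_p$ for the norm of $L^p(\PP)$. There are constants $c$ and $c_p$, $p\ge2$, such that the following conditions hold.

\begin{itemize}
\item[{\bf C1}]
\begin{enumerate}[(a)]
\item $h:\Rset^d\to\Rset^d$ is differentiable, $|h|+|\nabla h|\le c$, and $\nabla h$ is $c$-Lipschitz.
\item $U$ is a $c$-Lipschitz map from $\Rset^d$ to the symmetric matrices, and $c^{-1}\Id\le U\le c\,\Id$.
\end{enumerate}
\item[{\bf C2}]
\begin{enumerate}[(a)]
\item $\PE[e_{n+1}|\F_n]=0$, and $\|e_{n+1}\|_p\le c_p$ for every $p\ge2$.
\item There are symmetric random matrices $R_n,D_n$, with $\|R_n\|_3\le c$ and $\|D_n\|_2\le c\sqrt{\gamma_{n+1}}$, such that
\[
\PE[e_{n+1}e_{n+1}^T|\F_n]=U(\theta_n)+R_n-\PE[R_{n+1}|\F_n]+D_n .
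\]
\end{enumerate}
\item[{\bf C3}] $r_{n+1}=v_n-v_{n+1}+r'_{n+1}$, where $\|v_n\|_p\le c_p$ and $\|r'_{n+1}\|_p\le c_p\gamma_{n+1}$ for every $p\ge2$.
\item[{\bf C4}] $\gamma_n>0$ and $0\le \gamma_{n+1}^{-1}-\gamma_n^{-1}\le c$.
\end{itemize}

Under C1, equation \eqref{eq:SDE} has a unique strong solution. We denote by $\bP_{s,x}$ the law of the solution started from $x$ at time $s$, extended by $Z_t=x$ for $t\le s$. Under C4, $t_n\to\infty$.

\subsection{Comments on the assumptions}

Condition C1 does not restrict the phase portrait of $h$. There may be degenerate roots, continua of roots, cycles or chaotic invariant sets. The global bounds are removed by localization in Section~\ref{sec:appli}. The ellipticity of $U$ is essential to our proof; it plays the role of the positive definiteness of the limiting covariance in \cite{Fort}.

Conditions C2 and C3 describe what the Poisson equation gives for a Markovian noise. The corrector $v_n$ accounts for the conditional mean, and $R_n$ for the conditional covariance. The noise may be discrete and skewed. Our moment and regularity requirements are stronger than those of \cite{Fort}, so the results below do not contain that CLT under its own hypotheses. Condition C4 allows constant steps and $\gamma_n=\gamma_\star n^{-a}$ for all $a\in(0,1]$, with no lower bound on $\gamma_\star$. All four conditions hold with the same constants for the shifted sequence $\{\theta_{n_0+n},n\ge0\}$.

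The earlier results known to us fall into three groups.

The first group treats bounded time intervals. It includes the strong approximations of Pezeshki-Esfahani and Heunis \cite{PH}, the fully coupled averaging theorem of Bakhtin and Kifer \cite{BK}, and the results for stochastic gradient descent of Li, Tai and E \cite{LTE} and Fontaine, De Bortoli and Durmus \cite{FDD}.

The second group reaches long times by using stability. Gaussian approximations near a stable root are given in \cite{Pelletier,Fort,Zhang,Borkar}, and recent quantitative versions in \cite{CQZ,LLZ,ZX}. Weak error bounds which are uniform in time hold under strong convexity \cite{Feng}. Near an attracting manifold of roots, the motion over $\gamma^{-2}$ iterations is described in \cite{Katz,LWA}. Bena\"im \cite{Benaim} obtains shadowing by an orbit of the flow when the noise decays fast enough compared with the expansion rate.

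The third group concerns Langevin schemes, in which the limiting diffusion has a fixed noise level. When Gaussian noise is injected, Girsanov's theorem applies directly \cite{Dalalyan,RRT}. For non-Gaussian noise, Cheng et al.\ \cite{Cheng} combine a quantitative CLT on blocks of iterations with a contraction property of the diffusion.

We are not aware of an earlier approximation of \eqref{eq:SA} over an infinite horizon which is free of assumptions on the flow.

\subsection{Main result}

We write $\Law(\cdot|\F)$ for a conditional law. We write $\KL_t$ for the relative entropy of two laws of continuous paths restricted to $[0,t]$, and we set $t_\infty=\infty$.

\begin{theo}\label{theo:main}
Assume C1--C4. Fix $\beta\in(0,1]$ and $0<q<1-\beta/2$, and set
\[
S_N=\sum_{n=1}^N\gamma_n^{2\beta}\log^2(2/\gamma_n),\qquad 1\le N\le\infty .
\]
There are $\bar\gamma\in(0,1]$ and $C<\infty$, depending only on $d,\beta,q$ and the constants in C1--C4, with the following property. If $\gamma_1\le\bar\gamma$, an extension of the probability space carries a continuous process $Z$, with $Z_0=\theta_0$, such that:
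\begin{enumerate}[(i)]
\item For all $N\le\infty$,
\[
\PE\bigl[\KL_{t_N}\bigl(\Law(Z|\F_0)\,\big\|\,\bP_{0,\theta_0}\bigr)\bigr]\le CS_N .
\]
\item For all $N\le\infty$,
\[
\PP\bigl(|\theta_n-Z_{t_n}|>\gamma_n^q\text{ for some }1\le n\le N\bigr)\le CS_N .
\]
If $S_\infty<\infty$, then almost surely $|\theta_n-Z_{t_n}|\le\gamma_n^q$ for all large $n$.
\item For all $N<\infty$,
\[
\Bigl\|\sum_{n=1}^N(\theta_n-Z_{t_n})\Bigr\|_2\le C\Bigl(\sum_{n=1}^N\gamma_n^{2-2\beta}\Bigr)^{1/2}+C\sum_{n=1}^N\gamma_n\log(2/\gamma_n).
\]
\end{enumerate}
Consequently, for each $N\le\infty$, the algorithm can be coupled with an exact solution $Z^\circ$ of \eqref{eq:SDE}, whose initial law is that of $\theta_0$, so that
\begin{equation}\label{eq:exact}
\PP\bigl(|\theta_n-Z^\circ_{t_n}|\le\gamma_n^q\text{ for all }1\le n\le N\bigr)\ge1-C\sqrt{S_N}.
\end{equation}
\end{theo}

When $\gamma_n\to0$, the condition $\gamma_1\le\bar\gamma$ is met by starting at a later iteration. For $\gamma_n=\gamma_\star n^{-a}$ with $a\in(1/2,1]$, we have $S_\infty<\infty$ as soon as $\beta>1/(2a)$. Every $q<1-1/(4a)$ is then admissible, and this includes values $q>1/2$. If moreover $\beta<1$, the bound in (iii) is $o(\sqrt N)$. The approximation therefore resolves both the scale $\sqrt{\gamma_n}$ of the iterates and the scale $n^{-1/2}$ of their averages.

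For a constant step $\gamma\to0$, the choice $\beta=1$ gives accuracy $\gamma^{q}$, for any $q<1/2$, during $o(\gamma^{-2}/\log^2\gamma)$ iterations. Taking $\beta$ close to $1$ gives accuracy $o(\sqrt\gamma)$ during $\gamma^{-2+\epsilon}$ iterations.

\paragraph{Sketch of the proof of Theorem~\ref{theo:main}}
Cut time into blocks of $m\approx\gamma^{-\beta}$ iterations. Over one block, the noise has size $\gamma\sqrt m$. We show that the algorithm and the diffusion, started from the same point, can be coupled so that their endpoints differ by only $\gamma\log m$ in $L^2$. For this we adapt Zhai's proof \cite{Zhai} of the CLT in Wasserstein distance, letting the covariance of the interpolating Gaussian laws depend on the corrector $R_n$.

If left alone, this discrepancy could be amplified by the flow. We remove it during the next block by adding a small drift to the diffusion. The discrepancy is known when that block starts, so the drift is adapted and Girsanov's theorem applies. The entropy cost is the square of the ratio of discrepancy to noise, that is, $(\log m)^2/m$ per block. These costs add up to $S_N$, and no factor exponential in time appears. Paying for a control by a change of measure is the principle of generalized couplings, developed for ergodicity questions in \cite{HMS,BKS}.

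\section{Consequences for Multiple Targets}\label{sec:targets}

\subsection{Assumptions}

Throughout this section we assume C1--C3 and
\begin{itemize}
\item[{\bf C5}] $\gamma_n=\gamma_\star n^{-a}$ with $\gamma_\star>0$ and $a\in(1/2,1]$.
\end{itemize}
Fix $q\in(1/2,1-1/(4a))$. A Borel set $A$ of $\Rset^d$-valued sequences is called \emph{robust} if $(x_n)\in A$ implies $(y_n)\in A$ whenever $|x_n-y_n|\le\gamma_n^q$ for all large $n$. Every event defined through the limit points of the sequence is robust. So is a law of the iterated logarithm at a target. We write $\theta$ for the whole sequence $(\theta_n)$, and we identify a path $Z$ with the sequence $(Z_{t_n})$.

For a sequence $x$, let $\bar x_n=(n+1)^{-1}\sum_{k=0}^nx_k$. We consider vector-valued statistics $T_n(x)=F_n(x_n,\bar x_n)$, where
\begin{equation}\label{eq:stat}
|F_n(y,\bar y)-F_n(z,\bar z)|\le c\bigl(\gamma_n^{-1/2}|y-z|+\sqrt n\,|\bar y-\bar z|\bigr).
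\end{equation}
We say that $T_n\to\mu$ \emph{mixing on $A$} under $\bP_{s,x}$ if
\[
\bE_{s,x}[\xi\,\un_A\,g(T_n)]\longrightarrow\bE_{s,x}[\xi\,\un_A]\int g\,d\mu
\]
for every integrable $\xi$ and every bounded Lipschitz function $g$.

\subsection{Main results}

\begin{theo}\label{theo:transfer}
Assume C1--C3 and C5, and let $A$ be robust.
\begin{enumerate}[(i)]
\item If $\bP_{s,x}(A)=0$ for all $s,x$, then $\PP(\theta\in A)=0$.
\item If $T_n\to\mu$ mixing on $A$ under every $\bP_{s,x}$, and if $\PP(\theta\in A)>0$, then $T_n(\theta)$ converges in distribution to $\mu$ under $\PP(\cdot\,|\,\theta\in A)$.
\item If $A$ is invariant under all perturbations which tend to zero, then for $n\ge2$,
\[
\PE\bigl|\PP(\theta\in A|\F_n)-\bP_{t_n,\theta_n}(A)\bigr|\le Cn^{1/2-a}\log n .
\]
The constant $C$ depends only on $d$ and the constants in the assumptions.
\end{enumerate}
\end{theo}

With $A=\{\lim_nx_n=\theta_\star\}$, item (ii) reduces conditional limit theorems for the iterates and their averages to the diffusion. The target need not be Hurwitz, and the limit need not be Gaussian. Item (iii) is uniform over the position at time $n$, even on the boundary between two basins. Up to the stated error, the probability of selecting each target thus depends on the noise only through $U$.

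We now give two uses of item (i). The first concerns a continuum of targets, as in overparametrized models. Dereich and Kassing \cite{DK} describe the fluctuations transverse to such a manifold. The next result concerns the point of the manifold which is selected.

\begin{theo}\label{theo:density}
Assume C1--C3 and C5. Let $M\subset\Rset^d$ be a smooth embedded submanifold of dimension $k\ge1$. Suppose that $h$ is smooth near $M$ and vanishes on $M$, and that for each $x\in M$ the matrix $\nabla h(x)$ has $d-k$ eigenvalues with negative real part. Then for every Borel set $M_0\subset M$ of zero $k$-dimensional volume,
\[
\PP(\theta_n\text{ converges to a point of }M_0)=0 .
\]
\end{theo}

The limit therefore has a density on $M$, even when $\theta_0$ is deterministic and the noise takes finitely many values.

The second use concerns traps. The theorems of Pemantle \cite{Pemantle} and of Brandi\`ere and Duflo \cite{BD} require an eigenvalue of $\nabla h$ with positive real part. Degenerate traps have been treated under a repulsivity condition \cite{Tarres}, and in dimension one \cite{Kara}. The following criterion involves no eigenvalue.

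\begin{theo}\label{theo:trap}
Assume C1--C3 and C5. Let $\Lambda\subset\Rset^d$ be a compact set of zero Lebesgue measure. Suppose that, on a neighborhood of $\Lambda$, $h$ and $U$ are smooth and $\operatorname{div}(\rho h)\ge0$ for some smooth function $\rho>0$. Then
\[
\PP\bigl(\operatorname{dist}(\theta_n,\Lambda)\to0\bigr)=0 .
\]
\end{theo}

This covers Hamiltonian fields, with $\rho=1$. In the local form given in Section~\ref{sec:appli}, it also covers $h=-\nabla(\ell\circ P)$, where $\ell$ is smooth and $P$ is a non-constant harmonic function. Indeed, one can take $\rho=1/|\ell'(P)|$ where $\ell'(P)\ne0$, and the set $\{\nabla P=0\}$ is null. With non-degenerate noise, the algorithm therefore almost surely converges to no critical point at which $\ell'(P)\neq0$. Examples of such $P$ are the monkey saddles $\operatorname{Re}(x+iy)^j$, and the end-to-end weight of a linear network with $j$ layers and scalar input and output. For $j\ge3$, the Hessian vanishes at the origin in both cases.

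\section{Application to SA with controlled Markov chain dynamics}\label{sec:appli}

Let $\{Q_\theta\}$ be a measurable family of Markov kernels on a space $\mathbb X$, and consider an adapted process such that
\[
\PP(X_{n+1}\in\cdot\,|\F_n)=Q_{\theta_n}(X_n,\cdot),\qquad \theta_{n+1/2}=\theta_n+\gamma_{n+1}H(\theta_n,X_{n+1}).
\]
We have $\theta_{n+1}=\theta_{n+1/2}$ unless a truncation occurs at this step. The truncation rule is arbitrary; it may be the randomly varying one considered in \cite{Fort}.

The assumptions only concern parameters in an open convex set $O$. Fix a measurable function $V:\mathbb X\to[1,\infty)$. We call a measurable function $g_\theta(x)$ \emph{moderate} if, for each compact $\K\subset O$ and each $\alpha>0$, there is $C$ such that $|g_\theta|\le CV^\alpha$ for $\theta\in\K$. We call it \emph{moderately Lipschitz} if in addition $|g_\theta-g_{\theta'}|\le C|\theta-\theta'|V^\alpha$ for $\theta,\theta'\in\K$.

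\begin{itemize}
\item[{\bf A1}] For each compact $\K\subset O$, there are $\lambda<1$ and $b<\infty$ such that $Q_\theta V\le\lambda V+b$ for $\theta\in\K$.
\item[{\bf A2}] $H$ is moderate. There are functions $h$ and $U$ on $O$, a moderate function $\hH_\theta$, and a moderately Lipschitz symmetric matrix function $R_\theta$, such that $Q_\theta\hH_\theta$ is moderately Lipschitz and
\begin{align*}
H(\theta,\cdot)-h(\theta)&=\hH_\theta-Q_\theta\hH_\theta,\\
Q_\theta(\hH_\theta\hH_\theta^T)-(Q_\theta\hH_\theta)(Q_\theta\hH_\theta)^T-U(\theta)&=R_\theta-Q_\theta R_\theta .
\end{align*}
\item[{\bf A3}] On $O$, $h$ is differentiable, $\nabla h$ and $U$ are locally Lipschitz, and $U$ is positive definite.
\end{itemize}

The two Poisson equations in A2 are those used in \cite{Fort}. If $\mathbb X$ is finite, each $Q_\theta$ is irreducible, and $H$ and $Q_\theta$ are $C^2$ in $\theta$, then only the positivity of $U$ has to be checked. On general spaces, bounds of this kind are obtained from drift, minorization and regularity conditions on the kernels; see \cite[Section~6]{AMP}.

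Fix a compact set $\K\subset O$ and a point $x_O\in O$. Let $\eta$ be a smooth $[0,1]$-valued function with compact support in $O$, equal to $1$ on $\K$. The map $\chi(\theta)=x_O+\eta(\theta)(\theta-x_O)$ is the identity on $\K$ and has bounded derivatives. By convexity, it takes its values in a compact subset of $O$. The \emph{localized algorithm} uses $H(\chi(\theta),\cdot)$ and $Q_{\chi(\theta)}$, and is never truncated.

Start the localized algorithm from a deterministic state, at any iteration, and write $\vartheta_n=\chi(\theta_n)$. By A3, the pair $(h\circ\chi,U\circ\chi)$ satisfies C1. By A1, $\sup_n\PE V(X_n)<\infty$, so moderate functions evaluated along the process are bounded in every $L^p$. Set
\begin{align*}
e_{n+1}&=\hH_{\vartheta_n}(X_{n+1})-Q_{\vartheta_n}\hH_{\vartheta_n}(X_n), & v_n&=Q_{\vartheta_n}\hH_{\vartheta_n}(X_n),\\
r'_{n+1}&=\bigl(Q_{\vartheta_{n+1}}\hH_{\vartheta_{n+1}}-Q_{\vartheta_n}\hH_{\vartheta_n}\bigr)(X_{n+1}), & R_n&=R_{\vartheta_n}(X_n),\\
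D_n&=\PE\bigl[(R_{\vartheta_{n+1}}-R_{\vartheta_n})(X_{n+1})\,\big|\,\F_n\bigr].
\end{align*}
The identities in \eqref{eq:SA}, C2 and C3 follow from A2. Since $\|\vartheta_{n+1}-\vartheta_n\|_p=O(\gamma_{n+1})$ for every $p$, both $r'_{n+1}$ and $D_n$ are $O(\gamma_{n+1})$ in every $L^p$. Thus C2 and C3 hold.

Let $\Omega_\K$ be the event that the original algorithm is truncated finitely often and eventually stays in $\K$. From any iteration $n_0$ on, the original and localized algorithms can be run so that they coincide until the first truncation or exit from $\K$. Conditioning on $\F_{n_0}$ and taking a union over $n_0$ gives the following result.

\begin{prop}\label{prop:markov}
Assume A1--A3 and C4. Then the localized algorithm satisfies C1--C3, with coefficients $h\circ\chi$ and $U\circ\chi$.

Assume also C5. If a robust set $A$ is null for the diffusion with these coefficients, for every starting time and point, then the original algorithm satisfies $\PP(\Omega_\K\cap\{\theta\in A\})=0$. In particular, for $M,\Lambda\subset O$, Theorems~\ref{theo:density} and~\ref{theo:trap} hold for the original algorithm on the event that the number of truncations is finite.
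\end{prop}

The last assertion follows by exhausting $O$ with the interiors of compact sets $\K$.

We finally show that the range of Theorem~\ref{theo:main} is sharp. Let $d=1$, let $\{\omega_n,n\ge0\}$ be independent and uniform on $\{-1,1\}^2$, and put $u(\theta)=(\cos\theta,\sin\theta)$ and $w(\theta)=(\sin\theta,-\cos\theta)$. Consider
\begin{equation}\label{eq:example}
\theta_{n+1}=\theta_n+\gamma_{n+1}\bigl(u(\theta_n)\cdot\omega_{n+1}+w(\theta_n)\cdot\omega_n\bigr),\qquad\theta_0=0 .
\end{equation}
This algorithm is driven by the finite Markov chain $X_{n+1}=(\omega_n,\omega_{n+1})$.

\begin{prop}\label{prop:sharp}
Under C4, the sequence \eqref{eq:example} satisfies C1--C3 with $h=0$ and $U=2$. Let $s_n=\sum_{k\le n}\gamma_k^2$, and let $Z^\circ$ solve \eqref{eq:SDE} with $Z^\circ_0=0$.
\begin{enumerate}[(i)]
\item If $\gamma_n\to0$ and $s_n\to\infty$, then almost surely $\theta_n/s_n\to1$, whereas $Z^\circ_{t_n}/s_n\to0$.
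\item If the step is a constant $\gamma\to0$ and $N\gamma^2\to T>0$, then $\theta_N$ and $Z^\circ_{t_N}$ converge in distribution to $\N(T,2T)$ and $\N(0,2T)$ respectively.
\end{enumerate}
\end{prop}

\begin{proof}
Take $e_{n+1}=(u+w)(\theta_n)\cdot\omega_{n+1}$, whose conditional variance is $2$. Take $v_n=w(\theta_n)\cdot\omega_n$ and $r'_{n+1}=(w(\theta_{n+1})-w(\theta_n))\cdot\omega_{n+1}$. Then C1--C3 hold with $R_n=D_n=0$. Since $w'=u$ and $|u|=1$, Taylor's formula gives $\PE[r'_{n+1}|\F_n]=\gamma_{n+1}+O(\gamma_{n+1}^2)$. Summing by parts the terms in $v_n$, we obtain
\[
\theta_n=\sum_{k=1}^n\gamma_k^2\bigl(1+O(\gamma_k)\bigr)+\sum_{k=1}^n\gamma_k\bigl(e_k+r'_k-\PE[r'_k|\F_{k-1}]\bigr)+O(\gamma_1).
\]
On the other hand, $Z^\circ_{t_n}$ is a Brownian motion evaluated at time $2s_n$. The two claims follow from the strong law and the CLT for martingales with bounded increments.
\end{proof}

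By (i), no version of Theorem~\ref{theo:transfer} holds for $0<a\le1/2$. By (ii), any coupling fails with probability at least of order $\min(1,\sqrt T)$ in the limit. Hence \eqref{eq:exact}, with $\beta=1$, is optimal up to its logarithmic factor.

\section{Proof}\label{sec:proofs}

\subsection{Definitions and Notations}

Set $\sigma=U^{1/2}$. By C1, $\sigma$ is Lipschitz, and $\sigma$ and $\sigma^{-1}$ are bounded. In the proof of Theorem~\ref{theo:main}, $C$ denotes a constant with the dependence stated in that theorem. It may also depend on $p$ when an $L^p$ norm is estimated.

Let $\W$ be the quadratic Wasserstein distance. We use three standard facts. First, $\W^2$ is jointly convex under mixtures. Second, for covariance matrices $\Gamma$ and $\Gamma'$,
\begin{equation}\label{eq:Wgauss}
\W\bigl(\N(z,\Gamma),\N(z,\Gamma')\bigr)\le\sqrt d\,|\Gamma^{1/2}-\Gamma'^{1/2}|\le\sqrt d\,|\Gamma-\Gamma'|^{1/2}.
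\end{equation}
Third, if $\mu$ has density $f$ with respect to $\N(0,\Id)$, Talagrand's inequality \cite{Talagrand} gives
\begin{equation}\label{eq:T2}
\W\bigl(\mu,\N(0,\Id)\bigr)^2\le2\,\KL\bigl(\mu\,\|\,\N(0,\Id)\bigr)\le2\int(f-1)^2\,d\N(0,\Id).
\end{equation}

\subsection{Preliminary results on one block}

\begin{prop}\label{prop:block}
Assume C1--C4 and $\gamma_1\le1$. Let $n\ge0$, put $\gamma=\gamma_{n+1}$, and let $m\ge1$ satisfy $m\gamma\le2$. Let $\varphi$ solve $\dot\varphi=h(\varphi)$ with $\varphi(t_n)=\theta_n$. Let $Y$ solve \eqref{eq:SDE} with $Y_{t_n}=\theta_n$, driven by a Brownian motion independent of $\F_n$. Then:
\begin{enumerate}[(i)]
\item For every $p\ge2$,
\[
\Bigl\|\max_{n\le k\le n+m}|\theta_k-\varphi(t_k)|\Bigr\|_p+\Bigl\|\sup_{t_n\le t\le t_{n+m}}|Y_t-\varphi(t)|\Bigr\|_p\le C\gamma\sqrt m .
\]
\item $\bigl\|\W\bigl(\Law(\theta_{n+m}|\F_n),\Law(Y_{t_{n+m}}|\F_n)\bigr)\bigr\|_2\le C\gamma\log(2m)$.
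\end{enumerate}
\end{prop}

\begin{proof}
Put $T=t_{n+m}$, so that $T-t_n\le m\gamma\le2$. By C4,
\begin{equation}\label{eq:steps}
\frac{\gamma}{1+2c}\le\gamma_k\le\gamma,\qquad 0\le\gamma_k-\gamma_{k+1}\le c\gamma^2\qquad(n<k\le n+m+1).
\end{equation}

(i) Write $\varphi_k=\varphi(t_k)$ and $\delta_k=\theta_k-\varphi_k$. Since $\ddot\varphi$ is bounded,
\begin{equation}\label{eq:delta}
\delta_{k+1}=\delta_k+\gamma_{k+1}\bigl(h(\theta_k)-h(\varphi_k)\bigr)+\gamma_{k+1}(e_{k+1}+r_{k+1})+O(\gamma^2).
\end{equation}
By Burkholder's inequality, the maximum over the block of the partial sums of $\gamma_ke_k$ has $L^p$ norm at most $C\gamma\sqrt m$. By C3 and summation by parts, the corresponding bound for $\gamma_kr_k$ is $C(\gamma m^{1/p}+m\gamma^2)\le C\gamma\sqrt m$. The discrete Gronwall lemma then bounds $\max_k|\delta_k|$ as claimed. The martingale part of $Y$ has quadratic variation at most $C\gamma^2m$, so the same argument bounds $Y-\varphi$.

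(ii) Let $J$ solve $\dot J=-J\,\nabla h(\varphi)$ on $[t_n,T]$ with $J(T)=\Id$, and put $J_k=J(t_k)$. These matrices are $\F_n$-measurable, and $|J|+|J^{-1}|+|\dot J|\le C$. Moreover,
\[
J_{k+1}\bigl(\Id+\gamma_{k+1}\nabla h(\varphi_k)\bigr)=J_k+O(\gamma^2).
\]
Multiply \eqref{eq:delta} by $J_{k+1}$ and expand $h$ at $\varphi_k$. This gives
\[
J_{k+1}\delta_{k+1}-J_k\delta_k=\gamma_{k+1}J_{k+1}(e_{k+1}+r_{k+1})+O\bigl(\gamma^2+\gamma^2|\delta_k|+\gamma|\delta_k|^2\bigr).
\]
By (i) with $p=4$, the sum of the last terms over the block has $L^2$ norm at most $C\gamma$. Consecutive matrices $\gamma_kJ_k$ differ by $O(\gamma^2)$. Hence C3 and summation by parts give $\|\sum_k\gamma_kJ_kr_k\|_2\le C(\gamma+m\gamma^2)\le C\gamma$. Therefore
\begin{equation}\label{eq:lin}
\Bigl\|\theta_{n+m}-\varphi(T)-\gamma\sum_{j=1}^m\xi_j\Bigr\|_2\le C\gamma,\qquad \xi_j=L_je_{n+j},\quad L_j=\frac{\gamma_{n+j}}\gamma J_{n+j}.
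\end{equation}

Set $L_0=L_1$, $A_j=L_jU(\varphi_{n+j-1})L_j^T$ and $K_j=L_jR_{n+j}L_j^T$. The $A_j$ are $\F_n$-measurable, and $C^{-1}\Id\le A_j\le C\,\Id$. By C2,
\[
\PE[\xi_j\xi_j^T+K_j-K_{j-1}|\F_{n+j-1}]=A_j+\rho_j,
\]
where, with $k=n+j-1$,
\[
\rho_j=L_j\bigl(U(\theta_k)-U(\varphi_k)+D_k\bigr)L_j^T+L_jR_kL_j^T-L_{j-1}R_kL_{j-1}^T .
\]
Since $|L_j-L_{j-1}|\le C\gamma$ and $\gamma\le2/m$,
\[
\|\rho_j\|_2\le C(\gamma\sqrt m+\sqrt\gamma+\gamma)\le C/\sqrt m .
\]
Put $\Gamma=\gamma^2\sum_jA_j$. Lemma~\ref{lem:mart} below and \eqref{eq:lin} give
\begin{equation}\label{eq:SAgauss}
\bigl\|\W\bigl(\Law(\theta_{n+m}|\F_n),\N(\varphi(T),\Gamma)\bigr)\bigr\|_2\le C\gamma\log(2m).
\end{equation}

For the diffusion, It\^o's formula applied to $J(t)(Y_t-\varphi(t))$ yields
\begin{align*}
Y_T-\varphi(T)={}&\int_{t_n}^T\sqrt{\gamma(t)}\,J\sigma(\varphi)\,dB+\int_{t_n}^T\sqrt{\gamma(t)}\,J\bigl(\sigma(Y)-\sigma(\varphi)\bigr)\,dB\\
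&+\int_{t_n}^TO\bigl(|Y-\varphi|^2\bigr)\,dt .
\end{align*}
By (i), the last two terms have $L^2$ norm at most $C\gamma^2m\le C\gamma$. Given $\F_n$, the first term is a centered Gaussian vector with covariance
\[
\int_{t_n}^T\gamma(t)\,JU(\varphi)J^T\,dt=\Gamma+O(m\gamma^3)=\Gamma+O(\gamma^2).
\]
We conclude with \eqref{eq:Wgauss}, \eqref{eq:SAgauss} and the triangle inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}

Put $n_0=0$, and for $k\ge0$,
\begin{gather*}
g_k=\gamma_{n_k+1},\qquad m_k=\lceil g_k^{-\beta}\rceil,\qquad n_{k+1}=n_k+m_k,\\
T_k=t_{n_k},\qquad \tau_k=T_{k+1}-T_k,\qquad \ell_k=\log(2/g_k).
\end{gather*}
We have $m_kg_k\le2$, so Proposition~\ref{prop:block} applies to each block. By \eqref{eq:steps},
\begin{equation}\label{eq:blocks}
g_k/C\le g_{k+1}\le g_k,\qquad g_k^{1-\beta}/C\le\tau_k\le2,\qquad\log(2m_k)\le C\ell_k .
\end{equation}
For $k\ge1$, the indices $n\in(n_{k-1},n_k]$ number at least $g_k^{-\beta}/C$, and each contributes at least $g_k^{2\beta}\ell_k^2/C$ to the sum defining $S_N$. Hence
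\begin{equation}\label{eq:sum}
\sum_{k\ge0:\,n_k<N}\bigl(g_k^{2\beta}+g_k^\beta\ell_k^2\,\un_{k\ge1}\bigr)\le CS_N .
\end{equation}

\paragraph{Construction of the Brownian motion}
Extend the space with independent uniform variables $\omega_0,\omega_1,\dots$, independent of all the $\F_n$. Set $\Hc_k=\F_{n_k}\vee\sigma(\omega_0,\dots,\omega_{k-1})$.

Fix $k$ and work conditionally on $\F_{n_k}$. Choose an optimal $\W$-coupling between the law of $\theta_{n_{k+1}}$ and the law at time $T_{k+1}$ of the diffusion started from $\theta_{n_k}$ at time $T_k$. Attach to the second coordinate the conditional law of the driving Brownian path given this endpoint. Optimal couplings can be chosen measurably in their marginals \cite[Corollary~5.22]{Villani}. Disintegrations can also be chosen measurably, since the spaces involved are Polish.

Given the actual value of $\theta_{n_{k+1}}$, we use $\omega_k$ to sample the Brownian path from this joint law. We obtain an $\Hc_{k+1}$-measurable path $B^k$, whose conditional law given $\F_{n_k}$ is the Wiener measure on $[0,\tau_k]$. The variables $\omega_0,\dots,\omega_{k-1}$ are independent of everything used in this step. Hence $B^k$ is independent of $\Hc_k$.

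Concatenate the paths $B^k$ into a process $B$. It is a Brownian motion for the filtration
\[
\G_t=\Hc_k\vee\sigma(B_s,\,s\le t),\qquad T_k\le t<T_{k+1}.
\]
Indeed, the increments of $B$ on $[t,T_{k+1}]$ are independent of $\G_t$, and the later blocks are independent of $\Hc_{k+1}$. Note that $\G_0=\F_0$.

Let $Y^k$ be the solution of \eqref{eq:SDE} on $[T_k,T_{k+1}]$ driven by $B$ and started from $\theta_{n_k}$. By construction and Proposition~\ref{prop:block}(ii),
\begin{equation}\label{eq:endpoint}
\|Y^k_{T_{k+1}}-\theta_{n_{k+1}}\|_2\le Cg_k\ell_k .
\end{equation}

\paragraph{Construction of $Z$}
Set $Z_0=\theta_0$. Given $Z_{T_k}$, put $\Delta_k=Z_{T_k}-\theta_{n_k}$, which is $\Hc_k$-measurable. On $[T_k,T_{k+1}]$, let $Z$ solve
\begin{equation}\label{eq:Z}
dZ_t=\Bigl(h(Y^k_t)-\frac{\Delta_k}{\tau_k}\Bigr)dt+\sqrt{\gamma(t)}\,\sigma(Z_t)\,dB_t .
\end{equation}
The difference $E^k=Z-Y^k$ satisfies
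\[
E^k_t=\frac{T_{k+1}-t}{\tau_k}\,\Delta_k+\int_{T_k}^t\sqrt{\gamma(s)}\,\bigl(\sigma(Z_s)-\sigma(Y^k_s)\bigr)\,dB_s .
\]
Doob's inequality and Gronwall's lemma give the first bound below. The second follows from It\^o's isometry, because the first term of $E^k_t$ vanishes at $t=T_{k+1}$:
\[
\Bigl\|\sup_t|E^k_t|\Bigr\|_2\le C\|\Delta_k\|_2,\qquad \|E^k_{T_{k+1}}\|_2\le C\sqrt{g_k}\,\|\Delta_k\|_2 .
\]
Together with \eqref{eq:blocks} and \eqref{eq:endpoint}, this shows that $x_k=\|\Delta_k\|_2/(g_k\ell_k)$ satisfies $x_0=0$ and $x_{k+1}\le C\sqrt{\bar\gamma}\,x_k+C$. Choose $\bar\gamma$ so that $C\sqrt{\bar\gamma}\le1/2$. Then
\begin{equation}\label{eq:Delta}
\|\Delta_k\|_2+\Bigl\|\sup_t|E^k_t|\Bigr\|_2\le Cg_k\ell_k\,\un_{k\ge1}.
\end{equation}

\paragraph{Entropy bound}
Equation \eqref{eq:Z} can be written as
\[
dZ_t=h(Z_t)\,dt+\sqrt{\gamma(t)}\,\sigma(Z_t)\,(dB_t+\zeta_t\,dt),
\]
where $\zeta$ is the $\G_t$-adapted process given on $[T_k,T_{k+1})$ by
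\[
\zeta_t=\gamma(t)^{-1/2}\sigma(Z_t)^{-1}\Bigl(h(Y^k_t)-h(Z_t)-\frac{\Delta_k}{\tau_k}\Bigr).
\]
By \eqref{eq:blocks} and \eqref{eq:Delta},
\[
\PE\int_{T_k}^{T_{k+1}}|\zeta_t|^2\,dt\le C\,\frac{g_k^2\ell_k^2}{g_k\tau_k}\,\un_{k\ge1}\le Cg_k^\beta\ell_k^2\,\un_{k\ge1}.
\]
Thus \eqref{eq:sum} gives $\PE\int_0^{t_N}|\zeta_t|^2dt\le CS_N$. We may assume that $S_N<\infty$.

For $L>0$, let $\zeta^L$ equal $\zeta$ until the earlier of $t_N$ and the time at which $\int_0^t|\zeta_s|^2ds$ reaches $L$, and let it vanish afterwards. Let $Z^L$ solve the last equation with $\zeta^L$ in place of $\zeta$. Define a probability measure by
\[
d\mathbb Q=\exp\Bigl(-\int_0^\infty\zeta^L_t\cdot dB_t-\frac12\int_0^\infty|\zeta^L_t|^2\,dt\Bigr)\,d\PP .
\]
Then $\mathbb Q=\PP$ on $\F_0$. By Girsanov's theorem and uniqueness in law, the $\mathbb Q$-conditional law of $Z^L$ given $\F_0$ is $\bP_{0,\theta_0}$. The chain rule for relative entropy and its monotonicity under measurable maps give
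\[
\PE\bigl[\KL_{t_N}\bigl(\Law(Z^L|\F_0)\,\|\,\bP_{0,\theta_0}\bigr)\bigr]\le\KL(\PP\|\mathbb Q)=\frac12\,\PE\int_0^\infty|\zeta^L_t|^2\,dt\le CS_N .
\]
Almost surely, $Z^L=Z$ on $[0,t_N]$ for all large $L$. Lower semicontinuity of the relative entropy and Fatou's lemma prove (i).

\paragraph{Distance between the iterates}
For $n_k<n\le n_{k+1}$, write $\theta_n-Z_{t_n}=(\theta_n-Y^k_{t_n})-E^k_{t_n}$. By Proposition~\ref{prop:block}(i),
\begin{equation}\label{eq:inblock}
\Bigl\|\max_{n_k<n\le n_{k+1}}|\theta_n-Y^k_{t_n}|\Bigr\|_p\le Cg_k^{1-\beta/2}.
\end{equation}
Choose $p$ with $p(1-\beta/2-q)\ge2\beta$. By Markov's inequality, \eqref{eq:Delta} and \eqref{eq:inblock}, the probability that $|\theta_n-Z_{t_n}|>\gamma_n^q$ for some $n$ in this block is at most
\[
Cg_k^{2\beta}+Cg_k^{2-2q}\ell_k^2\,\un_{k\ge1}\le C\bigl(g_k^{2\beta}+g_k^\beta\ell_k^2\,\un_{k\ge1}\bigr).
\]
Now \eqref{eq:sum} and the Borel--Cantelli lemma prove (ii).

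\paragraph{Distance between the averages}
Let $m'_k\le m_k$ be the number of indices $n\le N$ in $(n_k,n_{k+1}]$. Let $\Xi_k$ be the sum of $\theta_n-Y^k_{t_n}$ over these indices. This variable is $\Hc_{k+1}$-measurable, and by \eqref{eq:inblock},
\[
\|\Xi_k\|_2^2\le C(m'_k)^2g_k^{2-\beta}\le Cm'_k\,g_k^{2-2\beta}.
\]
The difference of two means is at most the $\W$ distance between the laws. Proposition~\ref{prop:block}(ii), applied with $m=n-n_k$, therefore gives $\|\PE[\Xi_k|\Hc_k]\|_2\le Cm'_kg_k\ell_k$. By \eqref{eq:Delta}, the sum of the terms $E^k_{t_n}$ over the block obeys the same bound. Since the variables $\Xi_k-\PE[\Xi_k|\Hc_k]$ are orthogonal, (iii) follows.

\paragraph{Coupling with an exact solution}
By (i) and Pinsker's inequality, the law of $Z$ on $[0,t_N]$ is within total variation distance $C\sqrt{S_N}$ of $\PE[\bP_{0,\theta_0}]$. Take a maximal coupling of these two laws and use (ii). This proves \eqref{eq:exact} when $S_N\le1$. When $S_N>1$, the bound is trivial. \qed

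\subsection{Proof of Theorem~\ref{theo:transfer}}

Choose $\beta\in(1/(2a),2-2q)$, so that $\beta<1$. Apply Theorem~\ref{theo:main} from an index $n_0$ such that $\gamma_{n_0+1}\le\bar\gamma$. Then $S_\infty<\infty$. Hence, almost surely, $\Law(Z|\F_{n_0})$ is absolutely continuous with respect to $\bP_{t_{n_0},\theta_{n_0}}$. By robustness, $\un_A(\theta)=\un_A(Z)$ almost surely. This proves (i).

For (ii), use the mixing assumption with $\xi$ equal to the density of $\Law(Z|\F_{n_0})$. By dominated convergence,
\[
\PE[\un_A(Z)\,g(T_n(Z))]\longrightarrow\PP(Z\in A)\int g\,d\mu .
\]
By Theorem~\ref{theo:main}(ii)--(iii) and \eqref{eq:stat}, $T_n(\theta)-T_n(Z)\to0$ in probability. The claim follows.

For (iii), apply Theorem~\ref{theo:main} from the index $n$, with $\beta=1$ and accuracy exponent $1/4$. Then $S_\infty\le Cn^{1-2a}\log^2n$, and again $\un_A(\theta)=\un_A(Z)$ almost surely. Pinsker's and Jensen's inequalities give the bound. The finitely many $n$ with $\gamma_{n+1}>\bar\gamma$ are covered by enlarging $C$. \qed

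\medskip

The events in Theorems~\ref{theo:density} and~\ref{theo:trap} are robust, so it suffices to prove these theorems for the diffusion, from an arbitrary starting time and point. The oscillation of the diffusion on $[t_n,t_{n+1}]$ tends to zero almost surely, so we may work in continuous time. In the next two subsections, $Z$ is an exact solution of \eqref{eq:SDE}, and constants may depend on all the data. We set
\[
\varepsilon(t)^2=\int_t^\infty\gamma(u)\,du ,
\]
which is finite because $\sum_n\gamma_n^2<\infty$.

\subsection{Proof of Theorem~\ref{theo:density}}

The argument freezes the coefficients near the terminal time, following Fournier and Printems \cite{FP} and Debussche and Romito \cite{DR}.

Under the assumptions on $M$, the map $\Psi$ which sends $z$ to the limit of its orbit under the flow of $h$ is well defined and $C^2$ near $M$ (Falconer \cite{Falconer}; see also \cite{Katz}). It takes its values in $M$, is the identity on $M$, and satisfies $(\nabla\Psi)h=0$.

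Fix $x_0\in M$ and a small closed ball $\mathcal B$ centered at $x_0$. Let $\psi:\mathcal B\to\Rset^k$ be the composition of $\Psi$ with a chart of $M$. Its derivative has rank $k$. Start $Z$ in $\mathcal B$ at a time $s$, and let $\tau$ be its exit time from $\mathcal B$. By a countable covering of $M$ and the Markov property, it is enough to show that the law of $\lim_t\psi(Z_t)$, restricted to $\{\tau=\infty\}$, is absolutely continuous.

\paragraph{A rate of convergence}
Put $A=\nabla h(x_0)$. Its kernel is the tangent space to $M$ at $x_0$, and it is Hurwitz on its range. Choose a positive definite matrix $P$ such that $y^TPAy\le-|y|^2$ for $y$ in this range.

If $x$ is the point of $M$ nearest to $z$, then $h(z)=A(z-x)+o(|z-x|)$ as $z\to x_0$, and $z-x$ is normal to $M$. For $\mathcal B$ small, it follows that $|h(z)|$ is comparable to $\operatorname{dist}(z,M)$, and that $h(z)$ lies in a narrow cone around the range of $A$. Hence the function $W=h^TPh$ satisfies, on $\mathcal B$ and for some $\lambda>0$,
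\[
\nabla W\cdot h\le-\lambda W,\qquad |z-\Psi(z)|^2\le CW(z).
\]
It\^o's formula gives
\[
\bE[W(Z_t)\un_{\tau>t}]\le Ce^{-\lambda(t-s)}+C\int_s^te^{-\lambda(t-u)}\gamma(u)\,du\le C\varepsilon(t)^{2\eta}
\]
for some $\eta\in(0,1]$. The last bound holds because $\gamma(t)$ and $\varepsilon(t)$ are comparable to negative powers of $1+t$ when $a<1$, and to decaying exponentials when $a=1$.

For $u\ge t$, It\^o's formula also gives
\[
\bE[W(Z_{u\wedge\tau})\un_{\tau>t}]\le C\varepsilon(t)^{2\eta},\qquad \bE|\Psi(Z_{u\wedge\tau})-\Psi(Z_{t\wedge\tau})|^2\le C\varepsilon(t)^2 .
\]
Consequently,
\begin{equation}\label{eq:holder}
\sup_{u\ge t}\bE|Z_{u\wedge\tau}-Z_{t\wedge\tau}|^2\le C\varepsilon(t)^{2\eta}.
\end{equation}

\paragraph{Absolute continuity}
Before $\tau$, we have $d\psi(Z_t)=\gamma(t)b(Z_t)\,dt+\sqrt{\gamma(t)}\,\kappa(Z_t)\,dB_t$. Here $b$ is bounded, and $\kappa=(\nabla\psi)\sigma$ is Lipschitz with $\kappa\kappa^T\ge C^{-1}\Id$. For $s\le t\le\infty$, define
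\[
\Upsilon_t=\psi(Z_s)+\int_s^t\gamma(u)\,b(Z_{u\wedge\tau})\,du+\int_s^t\sqrt{\gamma(u)}\,\kappa(Z_{u\wedge\tau})\,dB_u .
\]
On $\{\tau=\infty\}$ we have $\Upsilon_\infty=\lim_t\psi(Z_t)$. It therefore suffices to show that the law $\mu$ of $\Upsilon_\infty$ has a density.

Given a small $\epsilon>0$, choose $t$ with $\varepsilon(t)=\epsilon$. Let $\mu_\epsilon$ be the law of $\Upsilon_t+\kappa(Z_{t\wedge\tau})\int_t^\infty\sqrt{\gamma(u)}\,dB_u$. It is a mixture of Gaussian laws with covariances at least $\epsilon^2\Id/C$, so the gradient of its density has $L^1$ norm at most $C/\epsilon$. By \eqref{eq:holder}, this random variable is within $C\epsilon^{1+\eta}$ of $\Upsilon_\infty$ in mean.

Let $G_r$ be the density of $\N(0,r^2\Id)$, and take $r=\epsilon^{1+\eta/2}$. For $r'\in\{r,r/2\}$,
\[
\|\mu*G_{r'}-\mu_\epsilon\|_{L^1}\le\|(\mu-\mu_\epsilon)*G_{r'}\|_{L^1}+\|\mu_\epsilon*G_{r'}-\mu_\epsilon\|_{L^1}\le C\Bigl(\frac{\epsilon^{1+\eta}}r+\frac r\epsilon\Bigr).
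\]
Thus $\|\mu*G_r-\mu*G_{r/2}\|_{L^1}\le Cr^{\eta/(2+\eta)}$ for all small $r$. The sequence $\mu*G_{2^{-j}}$ is therefore Cauchy in $L^1(\Rset^k)$, and its limit is a density of $\mu$. \qed

\subsection{Proof of Theorem~\ref{theo:trap}}

A path which converges to $\Lambda$ eventually stays in any neighborhood of $\Lambda$. By the Markov property, we may therefore modify the coefficients away from $\Lambda$. We thus assume that $h$, $U$ and $\rho$ are smooth on $\Rset^d$ and bounded together with all their derivatives, that $U$ is uniformly elliptic, and that $\inf\rho>0$.

Choose a smooth function $w\ge0$ which vanishes near $\Lambda$, is constant outside a compact set, and satisfies $w\rho+\operatorname{div}(\rho h)\ge0$ everywhere. Let $L_s=h\cdot\nabla+\frac12\gamma(s)\sum_{i,j}U_{ij}\partial_{ij}$, and let $L_s^*$ be its formal adjoint. Then
\[
L_s^*\rho-w\rho\le\frac{\gamma(s)}2\sum_{i,j}\partial_{ij}(U_{ij}\rho)\le C\gamma(s)\rho .
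\]

Let $\phi\ge0$ be smooth, compactly supported and equal to $1$ near $\Lambda$. For $s\le t$, put
\[
u(s,x)=\bE_{s,x}\Bigl[\phi(Z_t)\exp\Bigl(-\int_s^tw(Z_{s'})\,ds'\Bigr)\Bigr].
\]
This function is continuous in $s$, and solves $\partial_su+(L_s-w)u=0$ on each interval where $\gamma(\cdot)$ is constant. It is smooth in $x$ and decays rapidly together with its derivatives. Integration by parts gives
\[
\frac d{ds}\int u\rho\,dx=-\int u\,(L_s^*\rho-w\rho)\,dx\ge-C\gamma(s)\int u\rho\,dx .
\]
Hence $\int u(s,x)\rho(x)\,dx\le e^{C\varepsilon(0)^2}\int\phi\rho\,dx$, uniformly in $t$.

Let $A_\Lambda$ be the event $\{\operatorname{dist}(Z_t,\Lambda)\to0\}$. Letting $t\to\infty$ and using Fatou's lemma,
\[
\int\bE_{s,x}\Bigl[\un_{A_\Lambda}\exp\Bigl(-\int_s^\infty w(Z_{s'})\,ds'\Bigr)\Bigr]\rho(x)\,dx\le C\int\phi\rho\,dx .
\]
Since $\Lambda$ is compact and null, the right-hand side can be made arbitrarily small by the choice of $\phi$. On $A_\Lambda$, the time integral of $w$ is finite. Hence, for every $s$, we have $\bP_{s,x}(A_\Lambda)=0$ for almost every $x$. By ellipticity, $Z_{s+1}$ has a density under each $\bP_{s,x}$. The Markov property then gives $\bP_{s,x}(A_\Lambda)=0$ for every $x$. \qed

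\subsection{Technical lemmas}

The two lemmas below follow the method of Zhai \cite{Zhai}, who combined Lindeberg replacement with Talagrand's inequality for independent bounded vectors. Related Wasserstein bounds for martingales are given by Fang, Koike and Su \cite{FKS} and by Zhang and Xie \cite{ZX}. We prove the conditional form needed here.

\begin{lemma}\label{lem:mixture}
Let $z$ be a random vector of $\Rset^d$, and let $S$ be a random symmetric matrix with $\Id+S\ge0$. Put $\varrho=|z|+|S|^{1/2}$, and let $\mu=\PE[\N(z,\Id+S)]$ be the corresponding Gaussian mixture. If $\PE\varrho^6<\infty$, then
\[
\W\bigl(\mu,\N(0,\Id)\bigr)\le C\Bigl(|\PE z|+|\PE[zz^T+S]|+(\PE\varrho^6)^{1/2}\Bigr),
\]
where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Replace $(z,S)$ by $(0,0)$ on the event $\{\varrho>1/2\}$. By convexity and \eqref{eq:Wgauss}, this moves $\mu$ by at most $C\|\varrho\un_{\varrho>1/2}\|_2\le C(\PE\varrho^6)^{1/2}$ in $\W$. It changes the first two expectations in the bound by at most $C\,\PE\varrho^3$. We may thus assume that $|z|\le1/2$ and $|S|\le1/4$.

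Let $f_{z,S}(x)$ be the density of $\N(z,\Id+S)$ with respect to $\N(0,\Id)$. In this range of parameters, $f_{z,S}$ and its derivatives in $(z,S)$ of order at most three are bounded by $C(1+|x|)^6\exp(|x|^2/10+|x|)$. This function belongs to $L^2(\N(0,\Id))$. Taylor's formula therefore gives, in that space,
\[
f_{z,S}(x)=1+z\cdot x+\frac12\operatorname{tr}\bigl[(zz^T+S)(xx^T-\Id)\bigr]+O\bigl(|z|^3+|z||S|+|S|^2\bigr).
\]
The remainder is $O(\varrho^3)$. Take expectations over $(z,S)$ and apply \eqref{eq:T2}.
\end{proof}

\begin{lemma}\label{lem:mart}
Let $\xi_1,\dots,\xi_m$ be $\Rset^d$-valued martingale increments for a filtration $\{\G_j,0\le j\le m\}$. Let $A_j$ be $\G_0$-measurable symmetric matrices, and let $K_j$ be adapted symmetric matrices. Suppose that, for some $b\ge1$,
\begin{gather*}
\PE[\xi_j\xi_j^T+K_j-K_{j-1}|\G_{j-1}]=A_j+\rho_j,\qquad b^{-1}\Id\le A_j\le b\,\Id,\\
\|\xi_j\|_6\le b,\qquad\|K_j\|_3\le b,\qquad\|\rho_j\|_2\le b/\sqrt m .
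\end{gather*}
Then, for a constant $C$ depending only on $b$ and $d$,
\[
\Bigl\|\W\Bigl(\Law\Bigl(\sum_{j=1}^m\xi_j\Bigm|\G_0\Bigr),\N\Bigl(0,\sum_{j=1}^mA_j\Bigr)\Bigr)\Bigr\|_2\le C\log(2m).
\]
\end{lemma}

\begin{proof}
For $0\le j\le m$, put $M_j=\xi_1+\dots+\xi_j$, $s_j=\sqrt{m-j+1}$, and
\[
\widetilde K_j=K_j\un_{|K_j|\le s_j^2/(2b)},\qquad \Sigma_j=\Id+\sum_{i>j}A_i+\widetilde K_j .
\]
Then $C^{-1}s_j^2\,\Id\le\Sigma_j\le Cs_j^2\,\Id$. Moreover, $\|K_j-\widetilde K_j\|_2^2\le2b\,\PE|K_j|^3/s_j^2$. Hence the matrix
\[
\widetilde\rho_j=\PE[\xi_j\xi_j^T+\Sigma_j-\Sigma_{j-1}|\G_{j-1}]
\]
satisfies $\|\widetilde\rho_j\|_2\le C(m^{-1/2}+s_j^{-1})$.

Define the random probability measures $\nu_j=\PE[\N(M_j,\Sigma_j)|\G_0]$, and set
\[
w_j=\W\bigl(\PE[\N(\xi_j,\Sigma_j)|\G_{j-1}],\ \N(0,\Sigma_{j-1})\bigr).
\]
By translation invariance and convexity, $\W(\nu_j,\nu_{j-1})^2\le\PE[w_j^2|\G_0]$.

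Apply Lemma~\ref{lem:mixture} conditionally on $\G_{j-1}$, with
\[
z=\Sigma_{j-1}^{-1/2}\xi_j,\qquad S=\Sigma_{j-1}^{-1/2}(\Sigma_j-\Sigma_{j-1})\Sigma_{j-1}^{-1/2}.
\]
The conditional mean of $z$ is zero, and that of $zz^T+S$ has norm at most $C|\widetilde\rho_j|/s_j^2$. Furthermore,
\[
\varrho\le Cs_j^{-1}\bigl(1+|\xi_j|+|K_j|^{1/2}+|K_{j-1}|^{1/2}\bigr).
\]
Returning to the original coordinates multiplies distances by at most $Cs_j$. Therefore
\[
\|w_j\|_2\le C\bigl(s_j^{-1}\|\widetilde\rho_j\|_2+s_j^{-2}\bigr)\le C\bigl(m^{-1/2}s_j^{-1}+s_j^{-2}\bigr).
\]
Summing over $j$ gives $\|\W(\nu_m,\nu_0)\|_2\le C\log(2m)$.

Finally, $|\Sigma_m|\le C$, so $\W(\nu_m,\Law(M_m|\G_0))\le C$. By \eqref{eq:Wgauss},
\[
\W\Bigl(\nu_0,\N\Bigl(0,\sum_jA_j\Bigr)\Bigr)\le C(1+|K_0|)^{1/2},
\]
which is bounded in $L^2$. The triangle inequality completes the proof.
\end{proof}

\begin{thebibliography}{99}
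\small

\bibitem{AMP} C. Andrieu, \'E. Moulines and P. Priouret. Stability of stochastic approximation under verifiable conditions. \emph{SIAM J. Control Optim.} 44, 2005.

\bibitem{BK} V. Bakhtin and Y. Kifer. Diffusion approximation for slow motion in fully coupled averaging. \emph{Probab. Theory Related Fields} 129, 2004.

\bibitem{Benaim} M. Bena\"im. Dynamics of stochastic approximation algorithms. In \emph{S\'eminaire de Probabilit\'es XXXIII}. Springer, 1999.

\bibitem{BMP} A. Benveniste, M. M\'etivier and P. Priouret. \emph{Adaptive Algorithms and Stochastic Approximations}. Springer, 1990.

\bibitem{Borkar} V. Borkar, S. Chen, A. Devraj, I. Kontoyiannis and S. Meyn. The ODE method for asymptotic statistics in stochastic approximation and reinforcement learning. \emph{Ann. Appl. Probab.} 35, 2025.

\bibitem{BD} O. Brandi\`ere and M. Duflo. Les algorithmes stochastiques contournent-ils les pi\`eges? \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 32, 1996.

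\bibitem{BKS} O. Butkovsky, A. Kulik and M. Scheutzow. Generalized couplings and ergodic rates for SPDEs and other Markov models. \emph{Ann. Appl. Probab.} 30, 2020.

\bibitem{CQZ} Z. Cai, Y. Qin and Z. Zhang. Berry--Esseen bounds for stochastic approximation with Markovian noise. arXiv:2610.35538, 2026.

\bibitem{Cheng} X. Cheng, D. Yin, P. Bartlett and M. Jordan. Stochastic gradient and Langevin processes. In \emph{ICML}, 2020.

\bibitem{Dalalyan} A. Dalalyan. Theoretical guarantees for approximate sampling from smooth and log-concave densities. \emph{J. R. Stat. Soc. Ser. B} 79, 2017.

\bibitem{DR} A. Debussche and M. Romito. Existence of densities for the 3D Navier--Stokes equations driven by Gaussian noise. \emph{Probab. Theory Related Fields} 158, 2014.

\bibitem{DK} S. Dereich and S. Kassing. Central limit theorems for stochastic gradient descent with averaging for stable manifolds. \emph{Electron. J. Probab.} 28, 2023.

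\bibitem{Falconer} K. J. Falconer. Differentiation of the limit mapping in a dynamical system. \emph{J. London Math. Soc.} 27, 1983.

\bibitem{FKS} X. Fang, Y. Koike and Z.-Y. Su. Martingale central limit theorems in $p$-Wasserstein distance. arXiv:2609.11557, 2026.

\bibitem{Feng} Y. Feng, T. Gao, L. Li, J.-G. Liu and Y. Lu. Uniform-in-time weak error analysis for stochastic gradient descent algorithms via diffusion approximation. \emph{Commun. Math. Sci.} 18, 2020.

\bibitem{FDD} X. Fontaine, V. De Bortoli and A. Durmus. Convergence rates and approximation results for SGD and its continuous-time counterpart. In \emph{COLT}, 2021.

\bibitem{Fort} G. Fort. Central limit theorems for stochastic approximation with controlled Markov chain dynamics. \emph{ESAIM Probab. Stat.} 19, 2015.

\bibitem{FP} N. Fournier and J. Printems. Absolute continuity for some one-dimensional processes. \emph{Bernoulli} 16, 2010.

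\bibitem{HMS} M. Hairer, J. Mattingly and M. Scheutzow. Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations. \emph{Probab. Theory Related Fields} 149, 2011.

\bibitem{Kara} K. Karatapanis. One-dimensional system arising in stochastic gradient descent. \emph{Adv. in Appl. Probab.} 53, 2021.

\bibitem{Katz} G. S. Katzenberger. Solutions of a stochastic differential equation forced onto a manifold by a large drift. \emph{Ann. Probab.} 19, 1991.

\bibitem{KY} H. Kushner and G. Yin. \emph{Stochastic Approximation and Recursive Algorithms and Applications}. Springer, 2003.

\bibitem{LTE} Q. Li, C. Tai and W. E. Stochastic modified equations and dynamics of stochastic gradient algorithms I: mathematical foundations. \emph{J. Mach. Learn. Res.} 20, 2019.

\bibitem{LLZ} X. Li, J. Liang and Z. Zhang. Weak convergence rates for partial-sum processes of nonlinear stochastic approximation. arXiv:2609.40338, 2026.

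\bibitem{LWA} Z. Li, T. Wang and S. Arora. What happens after SGD reaches zero loss? A mathematical framework. In \emph{ICLR}, 2022.

\bibitem{Pelletier} M. Pelletier. Weak convergence rates for stochastic approximation with application to multiple targets and simulated annealing. \emph{Ann. Appl. Probab.} 8, 1998.

\bibitem{Pemantle} R. Pemantle. Nonconvergence to unstable points in urn models and stochastic approximations. \emph{Ann. Probab.} 18, 1990.

\bibitem{PH} H. Pezeshki-Esfahani and A. Heunis. Strong diffusion approximations for recursive stochastic algorithms. \emph{IEEE Trans. Inform. Theory} 43, 1997.

\bibitem{RRT} M. Raginsky, A. Rakhlin and M. Telgarsky. Non-convex learning via stochastic gradient Langevin dynamics: a nonasymptotic analysis. In \emph{COLT}, 2017.

\bibitem{Talagrand} M. Talagrand. Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.} 6, 1996.

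\bibitem{Tarres} P. Tarr\`es. Pi\`eges r\'epulsifs. \emph{C. R. Acad. Sci. Paris S\'er. I} 330, 2000.

\bibitem{Villani} C. Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\bibitem{Zhai} A. Zhai. A high-dimensional CLT in $\mathcal W_2$ distance with near optimal convergence rate. \emph{Probab. Theory Related Fields} 170, 2018.

\bibitem{Zhang} L.-X. Zhang. Central limit theorems of a recursive stochastic algorithm with applications to adaptive designs. \emph{Ann. Appl. Probab.} 26, 2016.

\bibitem{ZX} Y. Zhang and Q. Xie. Gaussian approximation in Wasserstein-$p$: Markovian martingale differences and stochastic approximation. arXiv:2609.09480, 2026.

\end{thebibliography}

\end{document}
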